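\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\MZ{{\mathbb Z}}
\def\MQ{{\mathbb Q}}
\def\MR{{\mathbb R}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\CJ{{\mathcal J}}

\title{The local-global principle for exponential equations of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sum_j q_j\beta_{j1}^{x_1}\cdots\beta_{jn}^{x_n}=0$ be an equation with
algebraic coefficients and bases, and with integer unknowns $x_1,\ldots,x_n$.
Skolem conjectured in 1937 that a system of such equations has a solution as
soon as it has one modulo every ideal. We prove the conjecture, for any number
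of unknowns, terms and equations, when the bases of each equation generate a
group of rank at most one. This was known for a single equation in one unknown.
We also settle the conjecture of Bert\'ok and Hajdu, which is the variant with
independent non-negative exponents: it is false in rank two, and it holds in
rank one with an explicit modulus.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{exponential Diophantine equation} is an equation whose unknowns occur
as exponents. The simplest way to prove that it has no solution is to reduce it
modulo a well-chosen integer. For instance, $2^x+2^y=7$ has no solution in
non-negative integers because it has none modulo $8$. This method is very
successful in practice (see \cite{BF,BH}), which raises three questions:
\begin{enumerate}[(i)]
\item is every unsolvable equation unsolvable with respect to some modulus?
\item can such a modulus be written down in advance?
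\item when solutions exist, how closely do congruences describe them?
\end{enumerate}

Throughout the paper, $K$ is a number field, $S$ is a finite set of places of
$K$ containing the archimedean ones, and $R$ is the ring of $S$-integers. We
study systems
\begin{equation}\label{eq:system}
\sum_{j=1}^{k_i}q_{ij}\,\beta_{ij1}^{x_1}\cdots\beta_{ijn}^{x_n}=0
\qquad(i=1,\ldots,s)
\end{equation}
with \emph{coefficients} $q_{ij}\in R$, \emph{bases} $\beta_{ijl}\in R^*$ and
unknown $x=(x_1,\ldots,x_n)\in\MZ^n$. A constant term is a term whose bases all
equal $1$. The \emph{rank} of the $i$th equation is the rank of the
multiplicative group generated by the quotients $\beta_{ijl}/\beta_{i1l}$. It
is at most the rank of the group generated by the bases of that equation.

\subsection{The two conjectures}
The following statement, also called the \emph{exponential local-global
principle}, goes back to Skolem \cite{Sk}; see \cite{Sch,BBL} for precise
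formulations.

\begin{conjecture}[Skolem]\label{cj:Skolem}
If \eqref{eq:system} is solvable modulo every nonzero ideal of $R$, then it has
a solution in $\MZ^n$.
\end{conjecture}

Bert\'ok and Hajdu \cite{BH} proposed a variant for the equation
\begin{equation}\label{eq:BH}
a_1b_{11}^{x_{11}}\cdots b_{1\ell}^{x_{1\ell}}+\dots+
a_kb_{k1}^{x_{k1}}\cdots b_{k\ell}^{x_{k\ell}}=c,
\end{equation}
where the $a_i$ and $b_{il}$ are nonzero integers, $c\in\MZ$, and the $x_{il}$
are independent \emph{non-negative} integer unknowns. Here the modulus may share
factors with the bases.

\begin{conjecture}[Bert\'ok--Hajdu]\label{cj:BH}
If \eqref{eq:BH} is solvable modulo every integer $m\ge2$, then it has a
solution.
\end{conjecture}

\subsection{Main results}
We prove Conjecture~\ref{cj:Skolem} for every system whose equations have rank
at most one. Different equations may use unrelated bases, so the bases of the
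whole system can generate a group of any rank. The result has a stronger form,
which also addresses (ii) and (iii): for each $M\ge1$ we construct an ideal
$\fa\ne0$ such that every solution modulo $\fa$ is congruent modulo $M$ to a
true solution (Theorem~\ref{th:main}).

We then settle Conjecture~\ref{cj:BH}. It is false, since
\begin{equation}\label{eq:example}
4\cdot2^x+9\cdot3^y-36\cdot6^z=1
\end{equation}
is solvable modulo every integer and has no solution with $x,y,z\ge0$. There is
a similar example for every pair of coprime bases (Theorem~\ref{th:counter}).
On the other hand, the conjecture holds whenever the bases generate a group of
rank at most one, and then a single modulus $b^N(b^N-1)$ with an explicit $N$
decides solvability (Theorem~\ref{th:BH}).

Equation \eqref{eq:example} has the solution $x=y=z=-2$, so it does not
contradict Conjecture~\ref{cj:Skolem}. We do not settle that conjecture for
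equations of rank two or more.

\subsection{Related results and applications}
Schinzel \cite{Sch} proved the local-global principle for an equation with two
terms. The closest predecessor of our work is the theorem of Bartolome, Bilu and
Luca \cite{BBL}, who proved Conjecture~\ref{cj:Skolem} for a power sum
$q_1\beta_1^x+\dots+q_k\beta_k^x$ in \emph{one} unknown whose bases generate a
group of rank one. Their argument relies on linear forms in logarithms and on a
consequence of the Subspace Theorem. Ours needs neither, so it also gives an
elementary proof of their result. For certain three-term equations with
independent bases, the principle was proved by Hajdu and Tijdeman \cite{HT} and
by B\'erczes, Hajdu and Tijdeman \cite{BHT}. Bacik \cite{Ba} recently obtained
a principle for the common zeros of two coprime recurrences, assuming the
$p$-adic Schanuel conjecture. Conjecture~\ref{cj:BH} was shown in \cite{BH} to
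hold for almost all $c$, and was checked there for many particular equations.

Harari and Voloch \cite{HV} related Skolem's conjecture to the Brauer--Manin
obstruction for integral points on the punctured projective line, by way of the
adelic closure of the group of $S$-units. We determine the intersection of this
closure with an arbitrary subvariety of a split torus when the unit group has
rank one. We also obtain a local-global principle for all systems of polynomial
equations in Fibonacci numbers.

\subsection{Outline and general approach}
Section~\ref{se:counter} contains the counterexample. In
Section~\ref{se:single} we treat one equation in one base $\alpha$. Modulo
$\alpha^N-1$, its $k$ exponents are points on a circle of length $N$, and they
leave an empty arc of length at least $N/k$. Cutting the circle along this arc
produces a sum which is divisible by $\alpha^N-1$ but has smaller norm, and
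which therefore vanishes.

This changes the exponents by multiples of $N$, and so it destroys any linear
relations among them. In Section~\ref{se:systems} we restore these relations,
using two known tools: the gap principle of Lenstra \cite{Le}, and the
decomposition of a solution into independently movable clusters, as in Mandel
and Ushakov \cite{MU}. Section~\ref{se:closure} gives the applications, and
Section~\ref{se:nonneg} proves Conjecture~\ref{cj:BH} in rank one.

\section{A counterexample in rank two}\label{se:counter}

Fix coprime integers $p,q\ge2$, and consider the equation
\begin{equation}\label{eq:pq}
p^u+q^v=1+(pq)^w
\end{equation}
in positive integers $u,v,w$. Equations of this shape were studied by Brenner
and Foster \cite{BF}. To our knowledge, the observation that they resist the
method of congruences is due to them. For recurrences in one unknown, it is
also well known that a zero at a negative index can produce zeros modulo every
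integer; see \cite{LLN}.

\begin{lemma}\label{le:local}
For every $m\ge2$, equation \eqref{eq:pq} has solutions modulo $m$ with $u=v=w$
arbitrarily large.
\end{lemma}

\begin{proof}
Let $t$ be a positive multiple of $\varphi(m)$. Each prime power dividing $m$ is
coprime to $p$ or to $q$, so it divides $p^t-1$ or $q^t-1$. Hence $m$ divides
$(p^t-1)(q^t-1)=1+(pq)^t-p^t-q^t$.
\end{proof}

\begin{lemma}\label{le:global}
There is $T\ge1$ such that \eqref{eq:pq} has no solution with $u,v,w\ge T$. For
$(p,q)=(2,3)$ one can take $T=2$.
\end{lemma}

\begin{proof}
In any solution, $p^u$ and $q^v$ are less than $(pq)^w$, so
$u,v<w\log_2(pq)$. Since $p^w+q^w<1+(pq)^w$, we have $u\ge w$ or $v\ge w$. By
symmetry, assume that $v\ge w$. Then $q^w$ divides $p^u-1$. Let $\pi$ be a prime
factor of $q$, let $\nu$ be the $\pi$-adic valuation, and put
$C=\nu(p^{2(\pi-1)}-1)$. Lifting the exponent gives
\[
w\le\nu(p^u-1)\le\nu(p^{2(\pi-1)u}-1)=C+\nu(u).
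\]
Thus $2^{w-C}\le u<w\log_2(pq)$, which bounds $w$.

Now let $(p,q)=(2,3)$ and $u,v,w\ge2$, so that $u<3w$. If $v\ge w$, then $u$ is
divisible by the order $2\cdot3^{w-1}$ of $2$ modulo $3^w$. This is impossible,
as $2\cdot3^{w-1}\ge3w$. Hence $2\le v<w\le u$, and $2^w$ divides $3^v-1$. As
$w\ge3$, the order of $3$ modulo $2^w$ is $2^{w-2}$. Therefore
$2^{w-2}\le v<w$, which forces $w=3$ and $v=2$. But then $2^u=208$, a
contradiction.
\end{proof}

\begin{theorem}\label{th:counter}
Let $p,q\ge2$ be coprime and let $T$ be as in Lemma~\ref{le:global}. The
equation
\[
p^T\cdot p^x+q^T\cdot q^y-(pq)^T\cdot(pq)^z=1
\]
has non-negative solutions modulo every integer, but has no non-negative
solution. In particular, \eqref{eq:example} is a counterexample to
Conjecture~\ref{cj:BH}.
\end{theorem}

\begin{proof}
Substitute $(u,v,w)=(x+T,y+T,z+T)$ in Lemmas~\ref{le:local}
and~\ref{le:global}.
\end{proof}

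\section{Lifting solutions of a single equation}\label{se:single}

In this section $\alpha\in R^*$ is not a root of unity, and we consider the
equation
\begin{equation}\label{eq:single}
q_1\alpha^{y_1}+\dots+q_k\alpha^{y_k}=0
\end{equation}
with $q_j\in R$ and independent unknowns $y=(y_1,\ldots,y_k)\in\MZ^k$.

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic
absolute value of $\MQ$, and put $n_v=[K_v:\MQ_v]/[K:\MQ]\le1$. For $z\in K$
define
\[
\|z\|=\prod_{v\in S}|z|_v^{n_v}.
\]
This function is multiplicative. By the product formula, $\|z\|\ge1$ for every
nonzero $z\in R$, with equality for units. Consequently, for $u\in R$,
\begin{equation}\label{eq:small}
z\in uR\ \text{ and }\ \|z\|<\|u\|\quad\Longrightarrow\quad z=0.
\end{equation}
Set
\[
H=\prod_{v\in S}\max(1,|\alpha|_v)^{n_v},\qquad
Q_v=\max\Big(1,\sum_{j=1}^k|q_j|_v\Big),\qquad
Q=\prod_{v\in S}Q_v^{n_v}.
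\]
Since $\alpha$ is an $S$-unit, $H$ is its absolute Weil height, and $H>1$ by
Kronecker's theorem. Also $\prod_{v\in S}\min(1,|\alpha|_v)^{n_v}=H^{-1}$. Fix
a positive integer $G$ with $H^G>Q$.

\subsection{Clusters of a solution}
Given $y\in\MZ^k$, list the indices $1,\ldots,k$ in order of increasing $y_j$,
and cut the list wherever two consecutive values differ by at least $G$. The
resulting sets of indices are the \emph{clusters} of $y$. If $j$ and $j'$ lie in
the same cluster, then
\begin{equation}\label{eq:span}
|y_j-y_{j'}|<kG.
\end{equation}
The next lemma is a version of Lenstra's gap principle
\cite[Proposition~2.3]{Le}, combined with the shifting of clusters from
\cite{MU}. We include the short proof.

\begin{lemma}\label{le:clusters}
Let $y$ be a solution of \eqref{eq:single}. If $y^*\in\MZ^k$ and $y^*_j-y_j$ is
constant on each cluster of $y$, then $y^*$ is a solution as well.
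\end{lemma}

\begin{proof}
Consider one cut, and let $J_-$ and $J_+$ be the sets of indices before and
after it. Dividing by a power of $\alpha$, we may assume that $y_j\le0$ on
$J_-$ and $y_j\ge G$ on $J_+$. Put
\[
z=\sum_{j\in J_-}q_j\alpha^{y_j}=-\sum_{j\in J_+}q_j\alpha^{y_j}.
\]
For $v\in S$, the first expression gives $|z|_v\le Q_v$ if $|\alpha|_v\ge1$, and
the second gives $|z|_v\le Q_v|\alpha|_v^G$ if $|\alpha|_v<1$. Hence
$\|z\|\le QH^{-G}<1$, and $z=0$. As this holds at every cut, the sum over each
cluster vanishes. Passing from $y$ to $y^*$ multiplies each of these sums by a
power of $\alpha$.
\end{proof}

\subsection{Large moduli}
We need $\|\alpha^N-1\|$ to be close to $H^N$, for an $N$ which is divisible by
a prescribed number. A pigeonhole argument provides such an $N$. Put $r=|S|$.

\begin{lemma}\label{le:large}
Let $N_0\ge1$. Among any $r+1$ consecutive positive multiples of $N_0$ there is
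a number $N$ such that
\[
\|\alpha^N-1\|\ge(2H^{N_0})^{-r^2}H^N.
\]
\end{lemma}

\begin{proof}
For $v\in S$, choose $\alpha_v\in\{\alpha,\alpha^{-1}\}$ with
$|\alpha_v|_v\le1$. For $t\ge1$ define
\[
\rho_v(t)=|\alpha_v^t-1|_v=\frac{|\alpha^t-1|_v}{\max(1,|\alpha|_v)^t}.
\]
Then $0<\rho_v(t)\le2$, and
\begin{equation}\label{eq:rho}
\prod_{v\in S}\rho_v(t)^{n_v}=\|\alpha^t-1\|\,H^{-t}\ge H^{-t}.
\end{equation}
For $t<t'$, the identity
$\alpha_v^{t'-t}-1=(\alpha_v^{t'}-1)-\alpha_v^{t'-t}(\alpha_v^t-1)$ shows that
\begin{equation}\label{eq:subadd}
\rho_v(t'-t)\le\rho_v(t)+\rho_v(t').
\end{equation}

Let $\eta_v=\frac12\min_{1\le t\le r}\rho_v(tN_0)$. Two of the given multiples
differ by $tN_0$ with $1\le t\le r$. By \eqref{eq:subadd}, at most one of them
satisfies $\rho_v(N)<\eta_v$ for a given $v$. There are only $r$ places in $S$,
so one of the multiples satisfies $\rho_v(N)\ge\eta_v$ for all $v\in S$.

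The numbers $\frac12\rho_v(tN_0)$ are at most $1$, so their minimum is at least
their product. Using \eqref{eq:rho} and $\sum_{v\in S}n_v\le r$, we obtain
\[
\|\alpha^N-1\|\,H^{-N}\ge\prod_{v\in S}\eta_v^{n_v}
\ge\prod_{t=1}^r2^{-r}H^{-tN_0}\ge(2H^{N_0})^{-r^2}.\qedhere
\]
\end{proof}

Call a positive integer $N$ \emph{admissible} for \eqref{eq:single} if
\[
\|\alpha^N-1\|>QH^{N-N/k}.
\]

\begin{corollary}\label{co:admissible}
Every $N_0\ge1$ has an admissible multiple. More precisely, there is one among
any $r+1$ consecutive multiples of $N_0$ that exceed
\[
k\Big(G+r^2N_0+r^2\frac{\log2}{\log H}\Big).
\]
\end{corollary}

\begin{proof}
All these multiples satisfy $H^{N/k}>Q(2H^{N_0})^{r^2}$, so
Lemma~\ref{le:large} applies.
\end{proof}

\subsection{Cutting the circle}

\begin{lemma}\label{le:circle}
Let $N\ge1$ and $y_1,\ldots,y_k\in\MZ$. There are arbitrarily large integers $L$
for which one can find integers $y'_j\equiv y_j\pmod N$ with
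\[
L\le y'_j\le L+N-N/k\qquad(j=1,\ldots,k).
\]
\end{lemma}

\begin{proof}
The images of the $y_j$ divide the circle $\MR/N\MZ$ into at most $k$ open arcs,
and one of them has length at least $N/k$. Let $L$ be any integer representing
the endpoint of this arc, and take $y'_j\in[L,L+N)$.
\end{proof}

\begin{proposition}\label{pr:lift}
Let $N$ be admissible. If $y$ satisfies \eqref{eq:single} modulo
$(\alpha^N-1)R$, then \eqref{eq:single} has a solution $y'\equiv y\pmod N$.
\end{proposition}

\begin{proof}
Take $L$ and $y'$ from Lemma~\ref{le:circle}, and put
$z=\sum_jq_j\alpha^{y'_j-L}$. Since $\alpha$ is a unit and $y'\equiv y\pmod N$,
we have $z\in(\alpha^N-1)R$. All exponents in $z$ lie in $[0,N-N/k]$, so
\[
|z|_v\le Q_v\max(1,|\alpha|_v)^{N-N/k}\qquad(v\in S).
\]
Therefore $\|z\|\le QH^{N-N/k}<\|\alpha^N-1\|$, and $z=0$ by \eqref{eq:small}.
\end{proof}

\section{The local-global principle for systems}\label{se:systems}

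\subsection{Linear congruences}
We write $|c|$ for the maximum norm of an integer vector $c$.

\begin{lemma}\label{le:linear}
For every integer matrix $D$ there is an integer $\delta\ge1$ with the following
property. Suppose that $M\ge1$, that $N$ is a multiple of $\delta M$ with
$N>\delta|c|$, and that $Dx\equiv c\pmod N$. Then there is an integer vector
$x^*\equiv x\pmod M$ with $Dx^*=c$. The same property holds for all positive
multiples of $\delta$.
\end{lemma}

\begin{proof}
Let $UDV$ be the Smith normal form of $D$, with $U,V$ unimodular and with
nonzero diagonal entries $d_1,\ldots,d_t$. Choose $\delta$ divisible by each
$d_l$, and so large that $|Uc|\le\delta|c|$ for all $c$. Put $\xi=V^{-1}x$ and
$e=Uc$. For $l>t$ we have $e_l\equiv0\pmod N$ and $|e_l|<N$, whence $e_l=0$. For
$l\le t$ we have $d_l\xi_l\equiv e_l\pmod{d_lM}$, so $e_l/d_l$ is an integer
congruent to $\xi_l$ modulo $M$. Obtain $\xi^*$ from $\xi$ by replacing $\xi_l$
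with $e_l/d_l$ for $l\le t$, and set $x^*=V\xi^*$.
\end{proof}

\subsection{Systems with one base in each equation}
Let $\alpha_1,\ldots,\alpha_s\in R^*$, none of them a root of unity, and let
$\lambda_{ij}:\MZ^n\to\MZ$ be linear forms. Consider the system
\begin{equation}\label{eq:linear-system}
\sum_{j=1}^{k_i}q_{ij}\alpha_i^{\lambda_{ij}(x)}=0\qquad(i=1,\ldots,s).
\end{equation}
Let $E_i$ be the equation $\sum_jq_{ij}\alpha_i^{y_{ij}}=0$ in independent
unknowns $y_{ij}$, and let $G_i$ be its constant $G$ from
Section~\ref{se:single}.

\begin{proposition}\label{pr:system}
For every $M\ge1$ there are positive integers $N_1,\ldots,N_s$ with the
following property. If $x\in\MZ^n$ satisfies the $i$th equation of
\eqref{eq:linear-system} modulo $(\alpha_i^{N_i}-1)R$ for each $i$, then
\eqref{eq:linear-system} has a solution $x^*\equiv x\pmod M$.
\end{proposition}

\begin{proof}
Let $\CJ=(\CJ_1,\ldots,\CJ_s)$ be a tuple in which $\CJ_i$ is a partition of
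$\{1,\ldots,k_i\}$. Let $D_\CJ$ be the matrix whose rows are the forms
$\lambda_{ij}-\lambda_{ij'}$, taken over all $i$ and all pairs $j,j'$ in the
same part of $\CJ_i$. There are finitely many tuples $\CJ$, so one number
$\delta$ satisfies Lemma~\ref{le:linear} for all the matrices $D_\CJ$. Choose a
multiple $N_0$ of $\delta M$ with $N_0>\delta\max_ik_iG_i$. By
Corollary~\ref{co:admissible}, each $E_i$ has an admissible number $N_i$
divisible by $N_0$.

Let $x$ satisfy the congruences. By Proposition~\ref{pr:lift}, each $E_i$ has a
solution $(y'_{ij})_j$ with
\[
y'_{ij}\equiv\lambda_{ij}(x)\pmod{N_0}.
\]
Let $\CJ_i$ be the partition into the clusters of this solution. Let $c$ be the
vector of differences $y'_{ij}-y'_{ij'}$, indexed like the rows of $D_\CJ$. Then
$D_\CJ x\equiv c\pmod{N_0}$, and $\delta|c|<N_0$ by \eqref{eq:span}.
Lemma~\ref{le:linear} gives $x^*\equiv x\pmod M$ with $D_\CJ x^*=c$. This
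equality says that, for each $i$, the difference $\lambda_{ij}(x^*)-y'_{ij}$ is
constant on every cluster. By Lemma~\ref{le:clusters}, $x^*$ satisfies all the
equations of \eqref{eq:linear-system}.
\end{proof}

\subsection{General systems}
It remains to allow roots of unity among the bases.

\begin{theorem}\label{th:main}
Suppose that every equation of \eqref{eq:system} has rank at most one. For each
$M\ge1$ there is a nonzero ideal $\fa$ of $R$ such that every $x\in\MZ^n$
satisfying \eqref{eq:system} modulo $\fa$ is congruent modulo $M$ to a solution
of \eqref{eq:system}.
\end{theorem}

\begin{proof}
Divide the $i$th equation by the unit
$\beta_{i11}^{x_1}\cdots\beta_{i1n}^{x_n}$. This affects neither the solutions
nor the solutions modulo an ideal. The bases of the $i$th equation now generate
a group $\Gamma_i\le R^*$ which is either finite, or the product of a finite
group and an infinite cyclic group $\langle\alpha_i\rangle$. Let $w$ be a common
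multiple of the orders of the torsion subgroups of the $\Gamma_i$.

Fix $e\in\{0,\ldots,w-1\}^n$ and substitute $x=e+wx'$. If $\Gamma_i$ is finite,
then the left-hand side of the $i$th equation becomes a constant. Otherwise the
equation takes the form \eqref{eq:linear-system} in the unknown $x'$. If one of
the constants is nonzero, let $\fa_e$ be a nonzero ideal not containing it; then
no $x\equiv e\pmod w$ is a solution modulo $\fa_e$. If all the constants vanish,
discard their equations, and apply Proposition~\ref{pr:system} to the remaining
ones. In this case let $\fa_e$ be generated by $\prod_i(\alpha_i^{N_i}-1)$, an
empty product being $1$.

In both cases, every solution modulo $\fa_e$ in the class $e+w\MZ^n$ is
congruent modulo $M$ to a true solution. Hence $\fa=\prod_e\fa_e$ is as
required.
\end{proof}

\begin{corollary}\label{co:Skolem}
Conjecture~\ref{cj:Skolem} holds for all systems whose equations have rank at
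most one.
\end{corollary}

\begin{proof}
Take $M=1$ in Theorem~\ref{th:main}.
\end{proof}

The ideal $\fa$ is obtained from Smith normal forms and the explicit bound of
Corollary~\ref{co:admissible}, so no ineffective constant enters its
construction. The restriction on the rank is essential to the method. Indeed,
Bugeaud, Corvaja and Zannier \cite{BCZ} proved that
$\gcd(a^N-1,b^N-1)=e^{o(N)}$ for multiplicatively independent integers
$a,b\ge2$. Thus Lemma~\ref{le:large} has no analogue for two independent bases
in the same equation.

\section{Adelic closure of the solution set}\label{se:closure}

Let $\widehat R=\prod_{v\notin S}R_v$ be the product of the completions of $R$.
It is the inverse limit of the finite rings $R/\fa$. A bar denotes closure in
$\widehat R^*$ or in $(\widehat R^*)^d$.

\begin{theorem}\label{th:adelic}
Let $\Gamma\le R^*$ have rank at most one, and let $X$ be a closed subscheme of
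$\mathbb G_m^d$ over $R$. Then
\[
X(\widehat R)\cap\overline{\Gamma^d}=\overline{X(R)\cap\Gamma^d}.
\]
\end{theorem}

\begin{proof}
The left-hand side is closed and contains $X(R)\cap\Gamma^d$, which gives one
inclusion. For the other, choose a surjective homomorphism
$\gamma:\MZ^n\to\Gamma^d$. The condition $\gamma(x)\in X(R)$ is a system
\eqref{eq:system} whose equations have rank at most one.

Let $P\in X(\widehat R)\cap\overline{\Gamma^d}$, and let $\fb$ be a nonzero
ideal of $R$. Apply Theorem~\ref{th:main} with $M=|(R/\fb)^*|$ to obtain an
ideal $\fa$. Choose $x$ with $\gamma(x)\equiv P\pmod{\fa\fb}$. Then $x$ is a
solution modulo $\fa$, so there is $x^*\equiv x\pmod M$ with
$\gamma(x^*)\in X(R)$. By the choice of $M$, we have
$\gamma(x^*)\equiv\gamma(x)\equiv P\pmod\fb$. Since $\fb$ was arbitrary, $P$
belongs to the right-hand side.
\end{proof}

The group $R^*$ itself has rank one when $R=\MZ[1/p]$, and when $R$ is the ring
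of integers of a real quadratic, complex cubic or totally imaginary quartic
field. For these rings, we obtain the following statement about the projective
line punctured at $a_1,\ldots,a_d,\infty$, of the kind considered in \cite{HV}.

\begin{corollary}
Suppose that $R^*$ has rank one, and let $a_1,\ldots,a_d\in R$ be distinct, with
$d\ge2$. If $t\in\widehat R$ and $t-a_i\in\overline{R^*}$ for all $i$, then
$t\in R$ and $t-a_i\in R^*$ for all $i$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:adelic} with $\Gamma=R^*$ and with $X$ defined by the
equations $z_i-z_1=a_1-a_i$. The $S$-unit equation $z_2-z_1=a_1-a_2$ has
finitely many solutions (see \cite{EG}). Hence $X(R)$ is finite, and so it is
closed.
\end{proof}

Let $(F_x)_{x\in\MZ}$ be the two-sided Fibonacci sequence.

\begin{corollary}
Let $P_1,\ldots,P_s\in\MZ[X_1,\ldots,X_n]$. The system
$P_i(F_{x_1},\ldots,F_{x_n})=0$, $1\le i\le s$, has a solution in $\MZ^n$ if and
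only if it has a solution modulo every positive integer.
\end{corollary}

\begin{proof}
Put $\phi=(1+\sqrt5)/2$ and $R=\MZ[\phi,1/5]$. Since
$F_x=(\phi^x-(-\phi^{-1})^x)/\sqrt5$, the system has the form \eqref{eq:system}
with all bases in $\langle-1,\phi\rangle$. Every nonzero ideal of $R$ contains a
positive integer, so Corollary~\ref{co:Skolem} applies.
\end{proof}

\section{Non-negative exponents in rank one}\label{se:nonneg}

Suppose that the bases of \eqref{eq:BH} generate a subgroup of $\MQ^*$ of rank
at most one. Then there is an integer $b\ge2$ such that
\[
b_{il}=\pm b^{w_{il}},\qquad w_{il}\in\MZ_{\ge0},
\]
for all $i$ and $l$. Put $Q=|c|+\sum_i|a_i|$, and let $G$ be a positive integer
with $b^G>Q$.

\begin{theorem}\label{th:BH}
Let $N\ge(k+1)G$ be divisible by $2w_{il}$ whenever $w_{il}\ne0$. Then
\eqref{eq:BH} has a solution in non-negative integers if and only if it has one
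modulo
\[
m=b^N(b^N-1).
\]
In particular, Conjecture~\ref{cj:BH} holds when the bases generate a group of
rank at most one.
\end{theorem}

\begin{proof}
Take a solution $(x_{il})$ modulo $m$. Its $i$th term equals $a'_ib^{e_i}$,
where $a'_i=\pm a_i$ and $e_i=\sum_lw_{il}x_{il}\ge0$. Setting $a'_0=-c$ and
$e_0=0$, we have
\[
\sum_{i=0}^ka'_ib^{e_i}\equiv0\pmod m.
\]
Divide the indices $0,\ldots,k$ into clusters by cutting at the gaps of length
at least $G$. Let $J$ be the cluster containing $0$, let $J'$ be its complement,
and put $e=\max_{i\in J}e_i$. Then $e+G\le(k+1)G\le N$, and $e_i\ge e+G$ for
$i\in J'$. It follows that $\sum_{i\in J}a'_ib^{e_i}$ is divisible by $b^{e+G}$.
Its absolute value is at most $Qb^e<b^{e+G}$, so
\begin{equation}\label{eq:low}
\sum_{i\in J}a'_ib^{e_i}=0.
\end{equation}
If $J'$ is empty, we are done.

Otherwise, the sum over $J'$ has at most $k$ terms and is divisible by $b^N-1$.
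By Lemma~\ref{le:circle}, there are an integer $L\ge\max_ie_i$ and integers
$e'_i\equiv e_i\pmod N$, for $i\in J'$, with $L\le e'_i\le L+N-G$. The integer
$z=\sum_{i\in J'}a'_ib^{e'_i-L}$ is divisible by $b^N-1$, and
\[
|z|\le(b^G-1)b^{N-G}=b^N-b^{N-G}<b^N-1.
\]
Hence $z=0$.

For each $i\in J'$ we have $e_i>0$, so $w_{il}>0$ for some $l$. Increase this
one unknown $x_{il}$ by $(e'_i-e_i)/w_{il}$, which is a non-negative even
integer. The $i$th term becomes $a'_ib^{e'_i}$, and no other term changes. By
\eqref{eq:low} and $z=0$, the new exponents satisfy \eqref{eq:BH}. The converse
is trivial.
\end{proof}

The independence of the unknowns cannot be dropped from Theorem~\ref{th:BH}.
The equation $2\cdot4^x-2^x=0$ has no solution $x\ge0$, but it has one modulo
every $m$: take $x$ large with $\varphi(m)\mid x+1$.

\end{document}
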